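\documentclass[11pt]{article}
\usepackage{amsfonts,amsmath,amssymb,amsthm}
\usepackage{paralist}
\usepackage[bookmarks]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{question}[theorem]{Question}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem*{mirrorlemma}{Mirror Lemma}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}

\newcommand{\size}[1]{{\left|#1\right|}}
\newcommand{\KM}{\mathit{KM}}
\newcommand{\Km}{\mathit{Km}}
\newcommand{\Ext}{\mathrm{Ext}}
\newcommand{\addr}{\mathrm{addr}}
\newcommand{\Try}{\textsc{Try}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\restr}{\mathord{\upharpoonright}}
\numberwithin{equation}{section}

\title{On the completeness of a priori random strings}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
A string is a priori random if a universal semimeasure gives it no more weight than a fair coin does. An oracle for random strings solves the halting problem, but for plain and for prefix-free complexity the existence of an efficient reduction is known to depend on the universal machine. We ask two questions about a priori complexity. The first, left open by Day in 2009, is whether its set of random strings is always truth-table complete. We prove that it is, and moreover that the halting problem reduces to it in polynomial time for every universal semimeasure. The same holds for the extendible strings of any nonempty effectively closed class of Martin-L\"of random sequences. The second question is how directly the halting problem can be read from Solomonoff's predictions. We prove that every Solomonoff prior has a fixed prompt after which, given any program, the more probable next bit tells whether the program halts. Day's question for monotone description length remains open.
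\end{abstract}

\section{What an oracle for randomness knows}

No algorithm recognizes the incompressible strings, and anyone who could recognize them could solve the halting problem. The usual reduction is very slow. It learns from the oracle which strings of some length are compressible, waits for all of their short descriptions to halt, and uses the waiting time as a bound on other computations. Whether the wait can be avoided depends on fine points of the definition.

For plain complexity, Kummer \cite{Kum96} showed that the halting problem is truth-table reducible to the random strings of every optimal machine. For prefix-free complexity this holds for some optimal machines \cite{ABK06} and fails for others \cite{MP02}; see also \cite{CDELM14}. Day \cite{Day09} took up the complexities defined by monotone machines, namely the description length $\Km$ and the a priori complexity $\KM$. He proved that their overgraphs, which report the complexity of every string, are always truth-table complete. For the weaker oracle that only separates random strings from nonrandom ones, he found an incomplete example among the strict process machines and left the monotone case open.

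Polynomial-time reductions to random strings have their own literature, beginning with \cite{ABK06,ABKMR06}. Here no standard complexity was known to give a reduction from the halting problem for all machines, and two are known not to. A set that reduces in polynomial time to the random strings of every optimal prefix-free machine lies in $\mathrm{EXPSPACE}$ \cite{AFG13,CDELM14}. Milovanov constructed an optimal plain machine whose random strings solve the halting problem in polynomial time \cite{Mil24}, and recently another whose random strings do not \cite{Mil26}. We show that a priori complexity has no such dependence on the machine.

\begin{definition}
A \emph{semimeasure} is a function $M\colon\{0,1\}^*\to[0,1]$ with $M(x)\ge M(x0)+M(x1)$ for all $x$.
\begin{enumerate}[\scshape (i)]
\item A lower semicomputable semimeasure $M$ is \emph{universal} if for each lower semicomputable semimeasure $\nu$ there is a $c>0$ with $M\ge c\nu$.
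\item The \emph{a priori complexity} of $x$ is $\KM_M(x)=-\log M(x)$, and the set of \emph{a priori random strings} is
\[
R_M=\{x\colon \KM_M(x)\ge\size{x}\}=\{x\colon M(x)\le 2^{-\size{x}}\}.
\]
\end{enumerate}
\end{definition}

\paragraph{Priors.} Universality is all that we need for our results on $R_M$. For our result on prediction we use a further feature of the priors that occur in Solomonoff induction \cite{Sol64}: they contain each semimeasure as a summand.

\begin{definition}\label{d:prior}
A lower semicomputable semimeasure $M$ is a \emph{Solomonoff prior} if from every program $q$ one can compute a rational $c>0$ and an index of a lower semicomputable semimeasure $N$ with the following property. If $q$ approximates a semimeasure $\nu$ from below, then $M(x)=N(x)+c\nu(x)$ for all nonempty $x$.
\end{definition}

Both customary constructions satisfy this definition. For a mixture $\sum_q w_q\nu_q$ over the standard enumeration of the lower semicomputable semimeasures, with positive and uniformly lower semicomputable weights, take a rational $c$ with $0<c\le w_q$. Now consider the output distribution of a monotone machine that simulates each monotone machine $T$ after reading a prefix $\sigma_T$ computed from $T$. From $q$ we can find a $T$ whose output distribution agrees with $\nu$ on nonempty strings \cite{ZL70}. Take $c=2^{-\size{\sigma_T}}$, and let $N$ be the contribution of the inputs that do not begin with $\sigma_T$. These classes of priors are compared in \cite{WSH13}.

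\paragraph{Our results and paper roadmap.} The first problem is the a priori case of the question left by Day.

\begin{question}[\cite{Day09}]\label{q:day}
Is the set of strings that are nonrandom with respect to $\KM$ truth-table complete for every optimal monotone machine?
\end{question}

The second concerns the predictor that guesses, after seeing $x$, the bit $b$ for which $M(xb)$ is larger. The incomputability of Solomonoff induction is classical, and Leike and Hutter \cite{LH18} place its variants in the arithmetical hierarchy. Such results do not say that hard information can be read off from a single prediction.

\begin{question}\label{q:prompt}
Does the halting problem reduce efficiently to the predictions of every Solomonoff prior?
\end{question}

Both answers are positive.
\begin{itemize}
\item Every c.e.\ set reduces in polynomial time to the extendible strings of any nonempty $\Pi^0_1$ class of Martin-L\"of random sequences (Theorem~\ref{t:classes}).
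\item For every universal $M$, every c.e.\ set reduces to $R_M$ in polynomial time, and hence by a truth-table reduction (Theorem~\ref{t:main}).
\item For every Solomonoff prior and every c.e.\ set $A$, there is a fixed string after which the more probable bit following the code of $u$ is $A(u)$ (Theorem~\ref{t:prompt}).
\item If the threshold $\size{x}$ is lowered to $h(\size{x})$, truth-table completeness persists however slowly the computable function $h$ grows, while polynomial-time completeness persists exactly when $h(n)\ge n^{\Omega(1)}$ (Theorem~\ref{t:threshold}).
\end{itemize}
Section~\ref{s:tech} develops the coding method, and Sections~\ref{s:random}, \ref{s:prompt} and~\ref{s:threshold} contain the last three results. Two of our ingredients go back to Ku\v{c}era \cite{Kuc85}: coding by leftmost and rightmost extensions, and the iteration of an open set to obtain a test. The latter is developed further in \cite{BDHMS12}. The recursion in Section~\ref{s:prompt} is organized like Nies's golden run \cite{Nie05}. What we add is a way to keep a code correct under arbitrary interference while paying for only a fraction of the space that the interference consumes.

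\paragraph{Notation and basic prerequisites.} Strings are binary, $\lambda$ is the empty string, and logarithms have base~2. We write $[x]$ for the set of infinite sequences that extend $x$, and $\mu$ for the uniform measure. We use the prefix-free code $\bar u=1^{\size{u}}0u$, for which $\sum_u 2^{-\size{\bar u}}=1$. Sets are identified with their characteristic functions, and $A_s$ is the part of a c.e.\ set $A$ enumerated by stage $s$. A reduction is \emph{truth-table} if it halts with every oracle. In particular, every polynomial-time Turing reduction is truth-table.

For a closed set $C$ of sequences, $\Ext(C)=\{x\colon [x]\cap C\ne\emptyset\}$ is its set of \emph{extendible} strings. A \emph{$\Pi^0_1$ class} $P$ is the intersection of a computable decreasing sequence of clopen sets $P_s$. By compactness, $x\in\Ext(P)$ if and only if $x\in\Ext(P_s)$ for all $s$. An \emph{effectively open} set is a c.e.\ union of cylinders. A sequence is \emph{(Martin-L\"of) random} if it lies in no intersection $\bigcap_t U_t$ of uniformly effectively open sets with $\mu(U_t)\le\theta^t$, where $\theta<1$.

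For a monotone machine, $\Km(x)$ is the length of a shortest input on which it outputs an extension of $x$, and the machine is \emph{optimal} if it minimizes $\Km$ up to an additive constant. Its \emph{output distribution} assigns to $x$ the probability that it outputs an extension of $x$ on a uniformly random infinite input. This is a lower semicomputable semimeasure, and it is at least $2^{-\Km(x)}$. We use the following theorem of Levin \cite{Lev73}. If $X$ is not random, then $n-\Km(X\restr n)$ is unbounded from above for every optimal monotone machine, and so is $n-\KM_M(X\restr n)$ for every universal $M$. For further background see \cite{DH10}.

\section{Proof techniques for coding into classes of random sequences}\label{s:tech}

We begin with a small example that contains the two main steps of the argument.

\paragraph{Warm up: a cylinder with identical halves.} Let $P$ be a nonempty $\Pi^0_1$ class of random sequences. We show that for some $z\in\Ext(P)$, the two halves of $P\cap[z]$ are copies of each other: $z0X\in P$ if and only if $z1X\in P$.

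Fix any $z$, and call $z0X$ and $z1X$ \emph{twins}. Whenever a sequence has left $P_s$ while its twin is still in $P_s$, put the twin into a set $V_z$. Then $V_z$ is effectively open. It never receives both members of a pair, since only the member that stays longer can enter it. So $V_z$ fills at most half of $[z]$. If $V_z$ misses $P$, then the two halves are identical.

Suppose that $V_z$ meets $P$ for every $z\in\Ext(P)$. Starting from the empty string, pass from $z$ to an extendible cylinder of $V_z$, and repeat. This produces a member of $P$ that is caught $t$ times in a row by sets of relative measure at most $1/2$, for every $t$. Such a sequence is not random, a contradiction.
\medskip

The example shows that we may demand the removal of any sequences we like, provided that our demands leave a fixed fraction of each cylinder alone. Section~\ref{s:prune} records this principle. Section~\ref{s:address} assigns to each input a location in the class. In Section~\ref{s:mirror} we break the symmetry between twins at each location, in a direction that encodes one bit.

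\subsection{Pruning a cylinder}\label{s:prune}

The following is a form of the iteration argument of \cite{Kuc85,BDHMS12}.

\begin{lemma}\label{l:prune}
Let $P$ be a nonempty closed set of random sequences, and let $\theta<1$. Let $V_z\subseteq[z]$ be effectively open uniformly in the string $z$, with $\mu(V_z)\le\theta\cdot2^{-\size{z}}$. Then $V_z\cap P=\emptyset$ for some $z\in\Ext(P)$.
\end{lemma}

\begin{proof}
Write $V_z$ as the disjoint union of the cylinders $[y]$ for $y\in D_z$, where $D_z$ is c.e.\ uniformly in $z$. Since $\theta<1$, every $y\in D_z$ properly extends $z$. Let $W_0=\{\lambda\}$ and $W_{t+1}=\bigcup_{z\in W_t}D_z$. These sets are uniformly c.e., and $\sum_{y\in W_t}2^{-\size{y}}\le\theta^t$ by induction.

If the lemma fails, then $D_z$ meets $\Ext(P)$ for every $z\in\Ext(P)$. We can therefore choose $z_0=\lambda$ and $z_{t+1}\in D_{z_t}\cap\Ext(P)$. The sequence that extends all $z_t$ belongs to $P$, because $P$ is closed. It has a prefix in every $W_t$, so it is not random.
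\end{proof}

\subsection{Addresses in a shrinking class}\label{s:address}

For $i\ge0$ let
\[
\ell_i=2\lceil\log(i+1)\rceil+3,\qquad L_i=\ell_0+\dots+\ell_{i-1}.
\]
Then $L_i=O(i\log i)$, and
\begin{equation}\label{e:sums}
\sum_i2^{-\ell_i}\le\frac18\sum_i\frac1{(i+1)^2}<\frac14,
\qquad
\sum_u2^{-L_{\size{\bar u}}}\le\sum_u2^{-\size{\bar u}-2}=\frac14.
\end{equation}

\begin{definition}
Let $C$ be a nonempty closed set, and let $\sigma=\sigma_0\dots\sigma_{k-1}$ be a string. The \emph{address} $\addr_C(\sigma)$ is the string of length $L_k$ built from $\lambda$ one bit at a time as follows. If the current string $v$ satisfies $L_i\le\size{v}<L_{i+1}$, append $\sigma_i$ if $v\sigma_i\in\Ext(C)$, and append $1-\sigma_i$ otherwise.

A string of length $L_i$ is \emph{thin in $C$} if exactly one of its extensions of length $L_{i+1}$ lies in $\Ext(C)$. We call that extension its \emph{stalk}.
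\end{definition}

Every string in $\Ext(C)$ has a child in $\Ext(C)$, so all addresses lie in $\Ext(C)$. In the $i$-th block the construction selects the leftmost extendible continuation if $\sigma_i=0$, and the rightmost one if $\sigma_i=1$. The next lemma says that an address moves only when it ceases to be extendible, and that addresses collide only on stalks.

\begin{lemma}\label{l:address}
Let $C$ be a nonempty closed set.
\begin{enumerate}[\scshape (i)]
\item If $C'\subseteq C$ is closed and $\addr_C(\sigma)\in\Ext(C')$, then $\addr_{C'}(\sigma)=\addr_C(\sigma)$.
\item If $\sigma$ and $\tau$ are incomparable and $X$ extends both $\addr_C(\sigma)$ and $\addr_C(\tau)$, then $X$ extends the stalk of a string that is thin in $C$.
\end{enumerate}
\end{lemma}

\begin{proof}
\textsc{(i)}: Compare the two constructions bit by bit. If the preferred bit is accepted in $C$, the result is a prefix of $\addr_C(\sigma)$. It therefore lies in $\Ext(C')$, and the bit is accepted in $C'$. If the preferred bit is rejected in $C$, it is rejected in the smaller set $C'$ as well.

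\textsc{(ii)}: Let $i$ be the first position at which $\sigma$ and $\tau$ differ. Then $X\restr L_{i+1}$ is both the leftmost and the rightmost extension of $X\restr L_i$ of that length in $\Ext(C)$. So it is the only one.
\end{proof}

\subsection{The mirror method}\label{s:mirror}

For a closed set $P$ and a string $z$, the \emph{fold} of $P$ at $z$ is
\[
P^z=\{X\colon z0X\in P\text{ or }z1X\in P\}.
\]
It is closed, it is nonempty exactly when $z\in\Ext(P)$, and
\begin{equation}\label{e:fold}
w\in\Ext(P^z)\iff z0w\in\Ext(P)\text{ or }z1w\in\Ext(P).
\end{equation}

\begin{mirrorlemma}
Let $P$ be a $\Pi^0_1$ class and let $A$ be a c.e.\ set of strings. There are sets $V_z\subseteq[z]$, effectively open uniformly in $z$, such that
\begin{enumerate}[\scshape (i)]
\item $\mu(V_z)\le\frac34\cdot2^{-\size{z}}$ for every $z$, and
\item if $z\in\Ext(P)$ and $V_z\cap P=\emptyset$, then for every $u$,
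\[
u\in A\iff z\,1\,\addr_{P^z}(\bar u)\in\Ext(P).
\]
\end{enumerate}
\end{mirrorlemma}

\begin{proof}
We first describe the idea. The address $w$ of an input has two copies, $z0w$ and $z1w$, and we demand the removal of the copy that represents the wrong answer. The right copy may be removed too, against our wishes. Then $w$ disappears from the fold, the input receives a new address, and we repeat the demand there. This can use up all of $[z]$. Our own demands, however, cover only one twin from each pair, apart from two small sets of exceptions.

We now give the details. Fix $z$, and put $Q=P^z$ and $Q_s=(P_s)^z$. The $Q_s$ form a computable decreasing sequence of clopen sets with intersection $Q$. In what follows, $s$ ranges over the stages with $Q_s\ne\emptyset$. Write $w_s(u)=\addr_{Q_s}(\bar u)$. For $b\in\{0,1\}$ let
\[
E_b=\bigcup\bigl\{[w_s(u)]\cap Q_s\colon s,u\text{ with }A_s(u)=1-b\bigr\}.
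\]
Let $F$ be the union of the cylinders $[v']$ such that, for some $s$, the string $v'$ is the stalk of a string that is thin in $Q_s$. Define
\[
V_z=\{z0X\colon X\in E_0\cup F\}\cup\{z1X\colon X\in E_1\cup F\}.
\]
This set is effectively open, uniformly in $z$.

\medskip\noindent\textsc{(i)}: Since the $Q_s$ decrease, a string that is thin at two stages has the same stalk at both. Hence the $2^{L_i}$ strings of length $L_i$ contribute at most $2^{L_i-L_{i+1}}=2^{-\ell_i}$ to the measure of $F$. By \eqref{e:sums}, $\mu(F)\le1/4$.

For $u\in A$ let $t_u$ be the least stage with $u\in A_{t_u}$. Let $G$ be the union of the cylinders $[w_{t_u}(u)]$ over those $u\in A$ for which $Q_{t_u}\ne\emptyset$. Each $u$ contributes at most one cylinder, of length $L_{\size{\bar u}}$, so $\mu(G)\le1/4$ by \eqref{e:sums}. We claim that
\begin{equation}\label{e:overlap}
E_0\cap E_1\subseteq F\cup G.
\end{equation}

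Let $X\in E_0\cap E_1$. There are stages $s\le s'$ and inputs $u,u'$ such that
\[
X\in[w_s(u)]\cap Q_s,\qquad X\in[w_{s'}(u')]\cap Q_{s'},\qquad A_s(u)\ne A_{s'}(u').
\]
For $s\le r\le s'$ we have $X\in Q_r$, and so $w_s(u)\in\Ext(Q_r)$. Lemma~\ref{l:address}\textsc{(i)} now gives
\[
w_r(u)=w_s(u)\qquad\text{for all }s\le r\le s'.
\]
There are two cases.
\begin{description}
\item{\it Case 1}: $u\ne u'$. The codes of $u$ and $u'$ are incomparable, and $X$ extends both $w_{s'}(u)$ and $w_{s'}(u')$. By Lemma~\ref{l:address}\textsc{(ii)}, $X\in F$.
\item{\it Case 2}: $u=u'$. Then $A_s(u)=0$ and $A_{s'}(u)=1$, so $s<t_u\le s'$. Hence $X$ extends $w_{t_u}(u)=w_s(u)$, and $X\in G$.
\end{description}
This proves \eqref{e:overlap}. The union of $E_0\cup F$ and $E_1\cup F$ has measure at most~$1$, and their intersection lies in $F\cup G$. Therefore
\[
2^{\size{z}}\mu(V_z)=\frac{\mu(E_0\cup F)+\mu(E_1\cup F)}2\le\frac{1+\mu(F\cup G)}2\le\frac34.
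\]

\medskip\noindent\textsc{(ii)}: Assume that $z\in\Ext(P)$ and $V_z\cap P=\emptyset$. Then $Q\ne\emptyset$. Fix $u$, and let $b=A(u)$ and $w=\addr_Q(\bar u)$. For all large $s$ we have $A_s(u)=b$, and the sets $\Ext(Q_s)$ and $\Ext(Q)$ agree on the strings of length at most $\size{w}$. For such $s$ we have $w_s(u)=w$. It follows that $[w]\cap Q\subseteq E_{1-b}$.

If some $X\in[w]$ satisfied $z(1-b)X\in P$, then $X$ would lie in $[w]\cap Q$, and $z(1-b)X$ would lie in $V_z\cap P$. Hence $z(1-b)w\notin\Ext(P)$. Since $w\in\Ext(Q)$, the equivalence \eqref{e:fold} gives $zbw\in\Ext(P)$. Thus $z1w\in\Ext(P)$ if and only if $b=1$.
\end{proof}

Combining the lemmas gives the form in which we apply the method.

\begin{theorem}\label{t:classes}
Let $P$ be a nonempty $\Pi^0_1$ class all of whose members are random. Then every c.e.\ set is polynomial-time Turing reducible to $\Ext(P)$. On inputs of length $n$ the reduction makes $O(n\log n)$ queries, each of length $O(n\log n)$.
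\end{theorem}

\begin{proof}
Let $A$ be c.e., and take the sets $V_z$ from the Mirror Lemma. By Lemma~\ref{l:prune} there is a $z\in\Ext(P)$ with $V_z\cap P=\emptyset$. We build this string into the reduction. On input $u$, the reduction computes $w=\addr_{P^z}(\bar u)$. By \eqref{e:fold} this takes two queries for each of the $L_{2\size{u}+1}$ bits of $w$. It accepts if $z1w\in\Ext(P)$, which is correct by part \textsc{(ii)} of the Mirror Lemma. The time bound holds for every oracle.
\end{proof}

\section{Completeness of $R_M$}\label{s:random}

We can now answer Question~\ref{q:day}.

\begin{theorem}\label{t:main}
Let $M$ be a universal semimeasure, or the output distribution of an optimal monotone machine. Then every c.e.\ set is polynomial-time Turing reducible to $R_M$. In particular, the complement of $R_M$ is a truth-table complete c.e.\ set, and $\mathrm{P}^{R_M}=\mathrm{P}^H$ for the standard halting problem $H$.
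\end{theorem}

\begin{proof}
The complement of $R_M$ is c.e.\ because $M$ is lower semicomputable. Let $T$ be the set of strings all of whose prefixes, including the string itself, belong to $R_M$. Let $P$ be the set of infinite paths through $T$. Then $P$ is a $\Pi^0_1$ class. Every $X\in P$ satisfies $M(X\restr n)\le2^{-n}$ for all $n$. By Levin's theorem, together with $M\ge2^{-\Km}$ in the case of a machine, $X$ is random.

We have $\lambda\in T$ since $M(\lambda)\le1$. If $x\in T$, then
\[
\min\{M(x0),M(x1)\}\le M(x)/2\le2^{-\size{x}-1},
\]
so $x$ has a child in $T$. Consequently $P$ is nonempty and $\Ext(P)=T$. Membership of $x$ in $T$ is decided by $\size{x}+1$ queries to $R_M$, and Theorem~\ref{t:classes} yields the reduction. Finally, $R_M\in\mathrm{P}^H$ because every c.e.\ set reduces to $H$ in polynomial time.
\end{proof}

The number of queries cannot be made constant.

\begin{proposition}
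If $M$ is universal, then $H$ is not bounded truth-table reducible to $R_M$.
\end{proposition}

\begin{proof}
An infinite c.e.\ subset of $R_M$ would give a computable sequence $x_k\in R_M$ with $\size{x_k}\ge2k$. Let $\nu(x)$ be the sum of $2^{-k-1}$ over those $k$ for which $x_k$ extends $x$. This is a lower semicomputable semimeasure. So for some $c>0$ and all large $k$ we have $M(x_k)\ge c2^{-k-1}>2^{-2k}$, a contradiction. As $R_M$ is infinite, its complement is a simple set. Post \cite{Pos44} proved that no simple set is bounded truth-table complete.
\end{proof}

\begin{remark}
Let $K$ be the complexity of any optimal prefix-free machine. By Schnorr's theorem \cite{DH10}, the $\Pi^0_1$ class $\{X\colon(\forall n)\,K(X\restr n)\ge n-c\}$ consists of random sequences, and it is nonempty for large $c$. So Theorem~\ref{t:classes} applies to its extendible strings, even for the machines of \cite{MP02} whose random strings are not truth-table complete. What distinguishes $\KM$ is that its tree of strings with random prefixes has no dead ends. The corresponding tree for $\Km$ may have dead ends, and our proof does not decide Day's question for $\Km$.
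\end{remark}

\section{Completeness of Solomonoff prediction}\label{s:prompt}

We turn to Question~\ref{q:prompt}. Here the two copies of a location are $x0$ and $x1$, and we add weight to the right copy instead of removing the wrong one.

\begin{theorem}\label{t:prompt}
Let $M$ be a Solomonoff prior and let $A$ be a c.e.\ set. There are a string $z$ and a $\delta>0$ such that for every $u$, with $b=A(u)$,
\[
M(z\bar u\,b)\ \ge\ M(z\bar u\,(1-b))+\delta\,4^{-\size{u}}.
\]
In particular, $u\mapsto z\bar u$ is a linear-time many-one reduction from $A$ to the set $\{x\colon M(x1)>M(x0)\}$. Moreover, $A(u)$ is determined by two values of $M$, each known to $2\size{u}+O(1)$ binary digits.
\end{theorem}

\begin{proof}
We control only a small summand of $M$, and the rest of $M$ may favor the wrong bit. Our plan is to add weight to the right bit in small portions until it leads. Each portion is spent on a new attempt at the whole theorem, under a longer prompt. If that attempt fails, the rest of $M$ must have put weight under the longer prompt, and this weight supports the bit that we were trying to raise. Each level of recursion thereby increases the amount of weight needed to defeat us.

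We describe a program that approximates a semimeasure $\nu$ from below. By the Recursion Theorem and Definition~\ref{d:prior}, the program may use a rational $c>0$ and a lower semicomputable semimeasure $N$ such that $M=N+c\nu$ on nonempty strings, provided that $\nu$ is indeed a semimeasure. Fix a computable nondecreasing sequence of rational-valued semimeasures $N_s$ with limit $N$. To obtain one from arbitrary nonnegative lower approximations, let $N_s(x)$ be the largest sum of stage-$s$ approximations over an antichain of extensions of $x$ of length at most $s$.

We build $\rho=c\nu$ from deposits. To \emph{deposit} $a$ at $y$ is to increase $\rho(x)$ by $a$ for every prefix $x$ of $y$, including $y$. Thus $\rho(x)\ge\rho(x0)+\rho(x1)$ at all times. A global counter $s$ increases by one at each test below. We write $\rho_s$ for the value of $\rho$ at test $s$, and put $M_s=N_s+\rho_s$.

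\paragraph{The procedure.} The call $\Try(z,a,t)$ takes a string $z$, a rational $a>0$ and an integer $t\ge0$. If $t=0$, it deposits $a$ at $z$ and returns. If $t\ge1$, it sets
\[
\eta_u=\frac{a\,2^{-\size{\bar u}}}{4(t+6)}
\]
and runs through a computable list of strings in which every $u$ occurs infinitely often. For each entry $u$ it performs the following steps.
\begin{description}
\item{\it Test.} Let $b=A_s(u)$. If $M_s(z\bar u\,b)\ge M_s(z\bar u\,(1-b))+\eta_u$, go to the next entry.
\item{\it Repair.} Otherwise call $\Try(z\bar u\,b\,0^s1,\ \eta_u,\ t-1)$ and wait for it to return. We call this a subcall of \emph{type} $(u,b)$.
\item{\it Check.} If the deposits made since the present call began total at least $a$, return. Otherwise go to the next entry.
\end{description}
The program makes the single call $\Try(\lambda,c/2,t_0)$, for an integer $t_0>8/c$.

A call with parameter $a$ never deposits more than $2a$. This follows by induction on $t$, since each subcall starts when the total is below $a$ and adds at most $2\eta_u\le a$. In particular $\rho(\lambda)\le c$. So $\nu=\rho/c$ is a semimeasure, and $M=N+\rho$ on nonempty strings. A call that returns has deposited at least $a$.

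A call deposits only at extensions of its string, and the strings of its subcalls are pairwise incomparable. Hence, during a call with string $z$, the value $\rho(z\bar u\,b)$ is exactly the amount deposited by its subcalls of type $(u,b)$.

\begin{lemma}\label{l:gain}
If $\Try(z,a,t)$ returns when the counter equals $s$, after depositing a total of $d$, then $N_s(z)\ge td/4$.
\end{lemma}

\begin{proof}
We use induction on $t$, the case $t=0$ being trivial. Let $t\ge1$ and $k=(t-1)/4$. Fix $u$, and abbreviate $x=z\bar u$ and $\eta=\eta_u$. Let $d_b$ be the amount deposited by the subcalls of type $(u,b)$. Let $p_b$ be the same amount without the last such subcall, with $p_b=0$ if there is none. Then $d_b\le p_b+2\eta$. Since $A$ is enumerated, all subcalls of type $(u,0)$ precede those of type $(u,1)$. We claim that
\begin{equation}\label{e:local}
N_s(x)\ge\bigl(k+\tfrac12\bigr)(p_0+p_1)-5\eta.
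\end{equation}

Suppose that there is a subcall of type $(u,0)$, and let $s_0$ be the test that launches the last one. The earlier ones have returned, so the induction hypothesis and the semimeasure inequality give $N_{s_0}(x0)\ge kp_0$. At this test $\rho_{s_0}(x0)=p_0$ and $\rho_{s_0}(x1)=0$. The test fails, so $N_{s_0}(x0)+p_0<N_{s_0}(x1)+\eta$. Therefore, for all $r\ge s_0$,
\begin{equation}\label{e:first}
N_r(x0)\ge kp_0\qquad\text{and}\qquad N_r(x1)\ge(k+1)p_0-\eta.
\end{equation}
If there is no subcall of type $(u,0)$, then $p_0=0$ and \eqref{e:first} holds for all $r$. We distinguish two cases.
\begin{description}
\item{\it Case 1}: there is no subcall of type $(u,1)$. Then $p_1=0$. Adding the two inequalities in \eqref{e:first} for $r=s$ gives \eqref{e:local}.

\item{\it Case 2}: the last subcall of type $(u,1)$ is launched by test $s_1$. By \eqref{e:first} and the induction hypothesis,
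\[
N_{s_1}(x1)\ge\max\{(k+1)p_0,\ kp_1\}-\eta.
\]
The test fails, so $N_{s_1}(x1)+p_1<N_{s_1}(x0)+d_0+\eta$. Using $d_0\le p_0+2\eta$ we obtain
\begin{align*}
N_s(x)&\ge N_{s_1}(x0)+N_{s_1}(x1)\\
&\ge2N_{s_1}(x1)+p_1-p_0-3\eta\\
&\ge2\max\{(k+1)p_0,\ kp_1\}+p_1-p_0-5\eta.
\end{align*}
Let $\gamma=1/(2k+2)$. Twice the maximum is at least
\[
(1+\gamma)(k+1)p_0+(1-\gamma)kp_1\ \ge\ \bigl(k+\tfrac32\bigr)p_0+\bigl(k-\tfrac12\bigr)p_1,
\]
and \eqref{e:local} follows.
\end{description}

Since $p_0+p_1\ge d_0+d_1-4\eta$ and $4k+7=t+6$, inequality \eqref{e:local} gives
\[
N_s(z\bar u)\ge\bigl(k+\tfrac12\bigr)(d_0+d_1)-(t+6)\eta_u.
\]
The strings $z\bar u$ are pairwise incomparable, and $\sum_u(t+6)\eta_u=a/4\le d/4$. Summing over $u$ yields $N_s(z)\ge(k+\frac12)d-\frac d4=\frac{td}4$.
\end{proof}

If the initial call returned, Lemma~\ref{l:gain} would give $N(\lambda)\ge t_0c/8>1$. So some call never returns. Choose such a call $\Try(z,a,t)$ with $t$ least. Then $t\ge1$ and all of its subcalls return, so it tests every $u$ infinitely often. Its total deposit stays below $a$, and each repair for $u$ deposits at least $\eta_u$. Hence each $u$ is repaired only finitely often. All sufficiently late tests of $u$ therefore succeed, with $b=A(u)$. On nonempty strings $M_s$ converges to $M$, and so
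\[
M(z\bar u\,b)\ge M(z\bar u\,(1-b))+\eta_u.
\]
This is the required inequality, with $\delta=a/(8(t+6))$.
\end{proof}

\begin{remark}
The proof uses the fact that our deposits are added to the rest of $M$. We do not know whether Theorem~\ref{t:prompt} holds for all universal semimeasures.
\end{remark}

\section{$R_M$ under other thresholds}\label{s:threshold}

In complexity theory it is common to call a string random when its complexity is at least half of its length \cite{ABKMR06}. We determine which thresholds can be used in Theorem~\ref{t:main}. Call $h\colon\N\to\N$ a \emph{threshold} if it is computable and unbounded, $h(0)=0$, and $h(n)\le h(n+1)\le h(n)+1$ for all $n$. Put
\[
R^h_M=\{x\colon\KM_M(x)\ge h(\size{x})\}.
\]

\begin{theorem}\label{t:threshold}
Let $M$ be a universal semimeasure and let $h$ be a threshold.
\begin{enumerate}[\scshape (i)]
\item Every c.e.\ set is truth-table reducible to $R^h_M$.
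\item Suppose that $h(n)$ is computable in time polynomial in $n$. Then every c.e.\ set is polynomial-time Turing reducible to $R^h_M$ if and only if there is an $\epsilon>0$ such that $h(n)\ge n^\epsilon$ for all large $n$.
\end{enumerate}
\end{theorem}

\begin{proof}
\textsc{(i)}: Let $n_k$ be the least $n$ with $h(n)=k$, so that $0=n_0<n_1<\dotsb$. For $w=w_1\dots w_k$, let $g(w)$ be the string of length $n_k$ that has $w_i$ in position $n_i$, for $1\le i\le k$, and zeros elsewhere. Define $M'(w)=M(g(w))$. The strings $g(w0)$ and $g(w1)$ are incomparable extensions of $g(w)$, so $M'$ is a lower semicomputable semimeasure.

We check that $M'$ is universal. Let $\nu$ be a lower semicomputable semimeasure. If $x$ has a $1$ outside the positions $n_i$, put $\nu^*(x)=0$. Otherwise put $\nu^*(x)=\nu(w)$, where $w$ lists the bits of $x$ in the positions $n_i$ with $1\le n_i\le\size{x}$. Then $\nu^*$ is a lower semicomputable semimeasure with $\nu^*(g(w))=\nu(w)$. Thus $M\ge c\nu^*$ implies $M'\ge c\nu$.

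Since $h(\size{g(w)})=\size{w}$, we have
\[
w\in R_{M'}\iff g(w)\in R^h_M.
\]
The claim follows by applying Theorem~\ref{t:main} to $M'$.

\medskip\noindent\textsc{(ii)}: If $h(n)\ge n^\epsilon$ for all large $n$, then $n_k\le k^{1/\epsilon}+O(1)$. Hence $g$ is computable in polynomial time, and the reduction in part \textsc{(i)} runs in polynomial time.

For the converse, let $C$ denote plain Kolmogorov complexity. Suppose that the c.e.\ set $B=\{x\colon C(x)<\size{x}\}$ reduces to $R^h_M$ in time $n^j$ for $n\ge2$. Fix $n\ge 2$, put $m=n^j$, and let $S$ be the set of strings of length at most $m$ outside $R^h_M$. The values of $M$ on the strings of any one length sum to at most~$1$, so $\size{S}\le(m+1)2^{h(m)}$.

Given $n$ and $\size{S}$, we can enumerate all of $S$. We can then run the reduction on every input of length $n$ and find the first such string outside $B$. One exists by counting. Its complexity is at least $n$, and it is at most $h(n^j)+O(\log n)$ by the description just given. Hence $h(n^j)\ge n/2$ for all large $n$. As $h$ is nondecreasing, $h(m)\ge m^{1/(2j)}$ for all large $m$.
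\end{proof}

\begin{remark}
For $h(n)=\lfloor n/2\rfloor$, every string $g(w)$ has even length. So the polynomial-time reduction also works for the oracle $\{x\colon\KM_M(x)\ge\size{x}/2\}$.
\end{remark}

\begin{thebibliography}{ABKMR06}

\bibitem[ABK06]{ABK06}
E.~Allender, H.~Buhrman, and M.~Kouck\'y.
What can be efficiently reduced to the Kolmogorov-random strings?
\emph{Annals of Pure and Applied Logic}, 138:2--19, 2006.

\bibitem[ABK$^+$06]{ABKMR06}
E.~Allender, H.~Buhrman, M.~Kouck\'y, D.~van Melkebeek, and D.~Ronneburger.
Power from random strings.
\emph{SIAM Journal on Computing}, 35:1467--1493, 2006.

\bibitem[AFG13]{AFG13}
E.~Allender, L.~Friedman, and W.~Gasarch.
Limits on the computational power of random strings.
\emph{Information and Computation}, 222:80--92, 2013.

\bibitem[BDH$^+$12]{BDHMS12}
L.~Bienvenu, A.~R. Day, M.~Hoyrup, I.~Mezhirov, and A.~Shen.
A constructive version of Birkhoff's ergodic theorem for Martin-L\"of random points.
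\emph{Information and Computation}, 210:21--30, 2012.

\bibitem[CDE$^+$14]{CDELM14}
M.~Cai, R.~G. Downey, R.~Epstein, S.~Lempp, and J.~S. Miller.
Random strings and truth-table degrees of Turing complete c.e.\ sets.
\emph{Logical Methods in Computer Science}, 10(3:15):1--24, 2014.

\bibitem[Day09]{Day09}
A.~R. Day.
On the computational power of random strings.
\emph{Annals of Pure and Applied Logic}, 160:214--228, 2009.

\bibitem[DH10]{DH10}
R.~G. Downey and D.~R. Hirschfeldt.
\emph{Algorithmic Randomness and Complexity}.
Springer, 2010.

\bibitem[Ku\v{c}85]{Kuc85}
A.~Ku\v{c}era.
Measure, $\Pi^0_1$-classes and complete extensions of PA.
In \emph{Recursion Theory Week}, Lecture Notes in Mathematics 1141, pages 245--259. Springer, 1985.

\bibitem[Kum96]{Kum96}
M.~Kummer.
On the complexity of random strings.
In \emph{STACS 96}, Lecture Notes in Computer Science 1046, pages 25--36. Springer, 1996.

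\bibitem[Lev73]{Lev73}
L.~A. Levin.
On the notion of a random sequence.
\emph{Soviet Mathematics Doklady}, 14:1413--1416, 1973.

\bibitem[LH18]{LH18}
J.~Leike and M.~Hutter.
On the computability of Solomonoff induction and AIXI.
\emph{Theoretical Computer Science}, 716:28--49, 2018.

\bibitem[Mil24]{Mil24}
A.~Milovanov.
On the computational power of $\mathrm{C}$-random strings.
arXiv:2409.04448, 2024.

\bibitem[Mil26]{Mil26}
A.~Milovanov.
Limit on the computational power of $\mathrm{C}$-random strings.
arXiv:2605.16261, 2026.

\bibitem[MP02]{MP02}
An.~A. Muchnik and S.~Ye. Positselsky.
Kolmogorov entropy in the context of computability theory.
\emph{Theoretical Computer Science}, 271:15--35, 2002.

\bibitem[Nie05]{Nie05}
A.~Nies.
Lowness properties and randomness.
\emph{Advances in Mathematics}, 197:274--305, 2005.

\bibitem[Pos44]{Pos44}
E.~L. Post.
Recursively enumerable sets of positive integers and their decision problems.
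\emph{Bulletin of the American Mathematical Society}, 50:284--316, 1944.

\bibitem[Sol64]{Sol64}
R.~J. Solomonoff.
A formal theory of inductive inference, Part I.
\emph{Information and Control}, 7:1--22, 1964.

\bibitem[WSH13]{WSH13}
I.~Wood, P.~Sunehag, and M.~Hutter.
(Non-)equivalence of universal priors.
In \emph{Algorithmic Probability and Friends}, Lecture Notes in Computer Science 7070, pages 417--425. Springer, 2013.

\bibitem[ZL70]{ZL70}
A.~K. Zvonkin and L.~A. Levin.
The complexity of finite objects and the development of the concepts of information and randomness by means of the theory of algorithms.
\emph{Russian Mathematical Surveys}, 25(6):83--124, 1970.

\end{thebibliography}

\end{document}
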